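\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,enumitem,tikz-cd}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\triv}{triv}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
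\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\DHZG}{\Der(\HZ_G)}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Op}{\mathrm{O}^p}
\newcommand{\tE}{\widetilde{E}}

\begin{document}

\title[The spectrum of derived Mackey functors, by duality]{A short computation of the spectrum of derived Mackey functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Patchkoria, Sanders and Wimmer which describes the spectrum of the category of derived Mackey functors, with its topology, for every finite group. The inclusions between primes come from the evaluation map of a dualizable object and from the congruence $|S^K|\equiv|S^G| \pmod p$ for a finite $G$-set $S$ and a normal subgroup $K$ of index $p$. The proof does not use the spectrum of the equivariant stable homotopy category, a nilpotence or surjectivity theorem, or the Tate construction. It applies both to equivariant module spectra and to additive functors on spans, without a comparison between the two.
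\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A theorem of P.~A.~Smith \cite{Smith38} says that if a finite complex with an action of a $p$-group is acyclic mod $p$, then so is its subcomplex of fixed points. A much more modest fact is that a finite set with such an action has as many fixed points as elements, modulo $p$. In this paper we show that, in the presence of duality, the second statement implies a stable form of the first. We use this to compute the spectrum of Kaledin's category of derived Mackey functors \cite{Kaledin11} for a finite group $G$.

The answer is due to Patchkoria, Sanders and Wimmer \cite[Thm.~2.22, Thm.~2.36 and Prop.~2.38]{PSW22}, who realize the category as the derived category $\DHZG$ of the ring spectrum $\HZ$ with trivial $G$-action. The spectrum has one point $\cat P(H,\fp)$ for each conjugacy class of subgroups $H\le G$ and each $\fp\in\Spec\Z$. The inclusions among these primes are generated by $\cat P(H,p)\subseteq\cat P(H,0)$ and by $\cat P(K,p)\subseteq \cat P(H,p)$ for $K$ normal of index $p$ in $H$. The space is noetherian, so the inclusions determine the topology. Here is the case $G=C_p$, where $q$ stands for any prime other than $p$ and the arrows are specializations:
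\[
\begin{tikzcd}[column sep=tiny]
\cat P(1,q) && \cat P(1,p) && \cat P(C_p,p)\ar[ll] && \cat P(C_p,q)\\
&\cat P(1,0)\ar[ul]\ar[ur] &&&& \cat P(C_p,0)\ar[ul]\ar[ur]
\end{tikzcd}
\]
We recover this description for all finite groups in Theorem~\ref{thm:inclusions}, Theorem~\ref{thm:set} and Proposition~\ref{prop:noetherian}. The classification of thick tensor-ideals and the comparisons with the Burnside ring and with the equivariant stable homotopy category $\SH(G)$ follow in Corollaries \ref{cor:classification}, \ref{cor:burnside} and~\ref{cor:SHG}.

\begin{center}
$\ast\ast\ast$
\end{center}

The proof in \cite{PSW22} finds the points by induction on $G$, using a theorem of Balmer on the image of a map of spectra. It separates them by means of the results of Balmer--Sanders \cite{BalmerSanders17} on $\SH(G)$. For the inclusions, it develops geometric fixed point functors with values in $G/N$-objects in order to reduce to $C_p$. It then combines the generalized Carlson theorem with a Mackey functor computation which shows that an idempotent triangle does not split.

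Later work provides general theorems that can replace some of these steps. Barthel--Heard--Sanders \cite{BHS23} find the underlying set for more general coefficients, and Barthel--Castellana--Heard--Sanders \cite{BCHS} use homological residue fields to prove that jointly conservative functors are jointly surjective on spectra. Sanders \cite{Sanders25} shows that the comparison map of a connective category has connected fibers, which yields the inclusion for $C_p$. Balmer--Sanders \cite{BalmerSanders25} describe specializations through the support of the Tate ring. Another route to Smith's theorem is to invert Euler classes in Borel cohomology; see \cite{BalderramaKuhn} for a recent account. The topology of $\Spec(\SH(G)^c)$ itself is now known for all finite groups; see \cite{BHLM26} and the discussion there.

We need none of these results. Our main step is Proposition~\ref{prop:smith}, and its idea is the following. Let $x$ be a compact object for $G=C_p$, and work mod $p$. If the underlying complex of $x$ vanishes, then every endomorphism of the geometric fixed points $\Phi^Gx$ lifts to $x$. The trace of the lift is a virtual $G$-set of cardinality zero, so its number of fixed points is also zero mod $p$. Thus all endomorphisms of $\Phi^Gx$ have trace zero, and over a field this forces $\Phi^Gx=0$. The same argument works for a normal subgroup of index $p$ in any group, with no passage to the quotient. Congruences of this kind for Euler characteristics are classical \cite{Floyd52}, and the Burnside ring of $C_p$ also underlies the non-splitting argument of \cite{PSW22}. However, we have not found this derivation of the vanishing statement in the literature.

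The other steps are short versions of known ideas. We exclude inclusions by testing on orbits and on the Burnside ring, as in \cite{BalmerSanders17}, and the Sylow argument involved is that of Dress \cite{Dress69}. That all primes have been found is an instance of the principle of \cite{BCHS}, which over $\Z$ can be proved in a few lines.

\begin{center}
$\ast\ast\ast$
\end{center}

The whole computation is in Section~\ref{sec:computation}. It rests on four standard properties, which we check for $\DHZG$ in Section~\ref{sec:modules}. This completes the proof of the theorem as it is stated in \cite{PSW22}. Section~\ref{sec:spans} is an independent supplement, in which we check the same properties for additive functors on spans. The equivalences of categories in \cite[Section~4]{PSW22} are a separate matter, and we neither reprove them nor use them in our proofs.

\section{Computation of the spectrum}\label{sec:computation}

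As in \cite{PSW22}, we first isolate what we need to know about our categories. We write $\cat T_G$ for $\DHZG$, although any categories with the properties below will do. For $t\in\cat T_G$ we put $\pi_nt:=\Hom(\Sigma^n\unit,t)$.

\begin{enumerate}[label=(\Alph*)]
\item\label{it:rigid}
For each finite group $G$, the tensor triangulated category $\cat T_G$ is rigidly-compactly generated. There is a functor $X\mapsto\Z[X]$ from $G$-CW complexes to $\cat T_G$ which takes the point to $\unit$ and finite $G$-sets to compact objects.
\item\label{it:phi}
For $H\le G$ there are tensor triangulated functors $\Phi^H:\cat T_G\to\Der(\Z)$ and $\res^G_H:\cat T_G\to\cat T_H$, with $\Phi^K\cong\Phi^K\circ\res^G_H$ for $K\le H$. Conjugate subgroups give isomorphic functors $\Phi^H$, and $\Phi^H\Z[X]$ is naturally isomorphic to the chain complex of $X^H$. If $\Phi^Ht=0$ for all $H\le G$, then $t=0$.
\item\label{it:lift}
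If $\Phi^Lt=0$ for all proper subgroups $L<G$, then the map $\pi_0t\to H_0(\Phi^Gt)$ given by applying $\Phi^G$ is bijective.
\item\label{it:burnside}
We have $\pi_n\Z[X]=0$ for $n<0$. The ring $\pi_0\unit$ is the Burnside ring $A(G)$, and $\Phi^H$ takes the class $[S]:\unit\to\unit$ of a finite $G$-set $S$ to multiplication by $|S^H|$.
\end{enumerate}

\begin{Rem}\label{rem:tt}
The points of $\Spec(\cat T_G^c)$ are the prime thick tensor-ideals of the subcategory of compact (equivalently, dualizable) objects. The closed sets are the intersections of the sets $\supp(x)=\{\cat P\mid x\notin\cat P\}$, so the closure of $\cat P$ is $\{\cat Q\mid\cat Q\subseteq\cat P\}$; see \cite{Balmer05}. Apart from these definitions, the computation uses one general fact, namely the existence of finite localizations: for every thick tensor-ideal $\cat J\subseteq\cat T_G^c$ there is an object $f\in\cat T_G$ with
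\[
\cat J=\{x\in\cat T_G^c\mid x\otimes f=0\}.
\]
This is due to Miller and Neeman; see \cite[Thm.~4.1]{BalmerFavi11}.
\end{Rem}

\begin{Def}
For $H\le G$ and $\fp\in\Spec\Z$ with residue field $\kappa(\fp)$, let
\[
\Phi^H_\fp:=\Phi^H(-)\otimes\kappa(\fp):\cat T_G\to\Der(\kappa(\fp))
\quad\text{and}\quad
\cat P(H,\fp):=\{x\in\cat T_G^c\mid\Phi^H_\fp x=0\}.
\]
By the K\"unneth formula, $\cat P(H,\fp)$ is prime. It depends on $H$ only up to conjugacy. We write $p$ and $0$ for the ideals $(p)$ and $(0)$.
\end{Def}

\begin{Rem}\label{rem:perfect}
If $x$ is compact then $\Phi^Hx$ is dualizable, so its total homology is a finitely generated abelian group. This group is finite exactly when $x\in\cat P(H,0)$, and finite of order prime to $p$ exactly when $x\in\cat P(H,p)$. Hence our primes agree with those of \cite{PSW22}, and $\cat P(H,p)\subseteq\cat P(H,0)$.
\end{Rem}

\begin{Prop}\label{prop:smith}
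Let $K\le H\le G$, with $K$ normal of prime index $p$ in $H$. Then $\cat P(K,p)\subseteq\cat P(H,p)$.
\end{Prop}

\begin{proof}
By restriction we may assume that $H=G$. Let $\cat F$ be the family of all subgroups other than $K$ and $G$. Its universal space $E\cat F$ has contractible $L$-fixed points for $L\in\cat F$, and no $K$-fixed points. Put
\[
\tE:=\cone(\Z[E\cat F]\to\unit),\qquad M:=\cone(p:\tE\to\tE),
\]
and let $u$ be the composite $\unit\to\tE\to M$. By \ref{it:phi}, we have $\Phi^LM=0$ for $L\in\cat F$, while $\Phi^Ku$ and $\Phi^Gu$ are both the reduction map $\Z\to\Fp$.

By \ref{it:burnside}, the groups $\pi_{-1}\Z[E\cat F]$ and $\pi_{-1}\tE$ vanish. So every map $a:\unit\to M$ has the form $u\circ([S]-[T])$ for finite $G$-sets $S$ and $T$. The group $G/K$ of order $p$ acts on $S^K$ with fixed set $S^G$, so $|S^K|\equiv|S^G|\pmod p$, and likewise for $T$. Therefore
\begin{equation}\label{eq:congruence}
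\Phi^Ka=\Phi^Ga\ \text{ in }\Fp\qquad\text{for all }a\in\pi_0M.
\end{equation}

Now let $x\in\cat P(K,p)$, and consider the evaluation map tensored with $M$:
\[
e:\ t:=x^\vee\otimes x\otimes M\longrightarrow M.
\]
We have $\Phi^Lt=0$ for $L\in\cat F$ because of the factor $M$, and $\Phi^Kt=0$ because $\Phi^Kx\otimes\Fp=0$. By \ref{it:lift}, every class in $H_0(\Phi^Gt)$ is $\Phi^Gs$ for some $s:\unit\to t$. By \eqref{eq:congruence},
\[
\Phi^G(e\circ s)=\Phi^K(e\circ s)=0,
\]
since $\Phi^K(e\circ s)$ factors through $\Phi^Kt=0$. Thus $H_0(\Phi^Ge)=0$. But $H_0(\Phi^Ge)$ is the evaluation pairing $\bigoplus_nV_n^*\otimes V_n\to\Fp$ of the graded vector space $V=H_*(\Phi^G_px)$. Hence $V=0$, that is, $x\in\cat P(G,p)$.
\end{proof}

\begin{Rem}
A subgroup $K\le H$ is \emph{$p$-subnormal} if it is joined to $H$ by a possibly empty chain of normal inclusions of index $p$. Let $\Op(H)$ be the smallest normal subgroup of $H$ whose quotient is a $p$-group. Every subgroup of a $p$-group is $p$-subnormal, so every subgroup of $H$ containing $\Op(H)$ is $p$-subnormal in $H$. We will also use that $\Op$ preserves inclusions and that $\Op(\Op(H))=\Op(H)$.
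\end{Rem}

\begin{Thm}\label{thm:inclusions}
Let $K,H\le G$ and $\fp,\fq\in\Spec\Z$. The inclusion $\cat P(K,\fp)\subseteq\cat P(H,\fq)$ holds precisely in the following two cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\fp=(p)$, $\fq\in\{(p),(0)\}$, and some $G$-conjugate of $K$ is a $p$-subnormal subgroup of $H$;
\item $\fp=\fq=(0)$, and $K$ is $G$-conjugate to $H$.
\end{enumerate}
\end{Thm}

\begin{proof}
The inclusion holds in these cases by Proposition~\ref{prop:smith} and Remark~\ref{rem:perfect}. Conversely, suppose that it holds. For a finite $G$-set $S$, properties \ref{it:phi} and \ref{it:burnside} give
\begin{equation}\label{eq:tests}
\Z[S]\in\cat P(H,\fq)\iff S^H=\varnothing,
\qquad
\cone[S]\in\cat P(H,\fq)\iff|S^H|\notin\fq,
\end{equation}
and similarly for $\cat P(K,\fp)$. The first test, applied to $S=G/H$, shows that $K$ fixes a point of $G/H$. So we may assume that $K\le H$. The second test shows that
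\begin{equation}\label{eq:marks}
|S^K|\notin\fp\ \Longrightarrow\ |S^H|\notin\fq\ \Longrightarrow\ S^H\neq\varnothing.
\end{equation}
Trivial $G$-sets give $\fq\subseteq\fp$. If $\fp=(0)$, then $S=G/K$ gives $|H|\le|K|$, and so $K=H$.

Suppose that $\fp=(p)$. Let $N=\Op(K)$, let $Q/N$ be a Sylow $p$-subgroup of $N_G(N)/N$, and take $S=G/Q$. Every subgroup $L\le Q$ has $\Op(L)\le N$. In particular, the only conjugate of $N$ contained in $Q$ is $N$ itself, so $S^N=N_G(N)/Q$ has order prime to $p$. The same is then true of $S^K$, because $K/N$ is a $p$-group. By \eqref{eq:marks}, some conjugate of $H$ lies in $Q$, so $|\Op(H)|\le|N|$. Since $N=\Op(K)\le\Op(H)$, we get $\Op(H)=N\le K$. Hence $K$ is $p$-subnormal in $H$.
\end{proof}

\begin{Thm}\label{thm:set}
The assignment $(H,\fp)\mapsto\cat P(H,\fp)$ is a bijection
\[
\{\text{conjugacy classes of subgroups of }G\}\times\Spec\Z\ \longrightarrow\ \Spec(\cat T_G^c).
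\]
\end{Thm}

\begin{proof}
It is injective by Theorem~\ref{thm:inclusions}. For surjectivity, note that the functors $\Phi^H_\fp$ jointly detect zero objects. This follows from \ref{it:phi}, because a complex $C$ with $C\otimes\Fp=0$ for all $p$ satisfies $C\cong C\otimes\Q$.

Let $\cat P$ be a prime, choose $f$ for $\cat P$ as in Remark~\ref{rem:tt}, and let $I$ be the set of pairs $(H,\fp)$ with $\Phi^H_\fp f\ne0$. By the K\"unneth formula, $x\otimes f=0$ if and only if $\Phi^H_\fp x=0$ for all $(H,\fp)\in I$. Thus
\[
\cat P=\bigcap_{(H,\fp)\in I}\cat P(H,\fp).
\]
If a prime number $p$ occurs in $I$, then $\cone(p:\unit\to\unit)\notin\cat P$. For distinct prime numbers we have $\cone(p)\otimes\cone(q)=0$, so at most one prime number occurs in $I$. Hence $I$ is finite. A prime which is a finite intersection of ideals equals one of them: otherwise, choose in each ideal an object outside $\cat P$ and take the tensor product.
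\end{proof}

\begin{Prop}\label{prop:noetherian}
The space $\Spec(\cat T_G^c)$ is noetherian, and its closed subsets are exactly the closures of its finite subsets.
\end{Prop}

\begin{proof}
For a closed set $Z$ and $H\le G$, let $Z_H=\{\fp\mid\cat P(H,\fp)\in Z\}$. This is either all of $\Spec\Z$ or a finite set of nonzero primes. Indeed, this holds for $Z=\supp(x)$ by Remark~\ref{rem:perfect}, and it is preserved by intersections. The finitely many sets $Z_H$ determine $Z$ by Theorem~\ref{thm:set}, so descending chains of closed sets stabilize. If $Z_H$ is infinite, then it contains $(0)$, and all the points $\cat P(H,\fp)$ lie in the closure of $\cat P(H,0)$. So $Z$ is the closure of finitely many points.
\end{proof}

\begin{Rem}
The computation is now complete. We record its consequences, which correspond to \cite[Thm.~2.47, Cor.~2.42 and Cor.~2.40]{PSW22}.
\end{Rem}

\begin{Cor}\label{cor:classification}
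Consider the sets $Y$ of pairs $(H,\fp)$, with $H$ taken up to conjugacy, such that $(H,0)\in Y$ implies $(H,p)\in Y$ for all $p$, and $(H,p)\in Y$ implies $(K,p)\in Y$ for all $p$-subnormal $K\le H$. They are in inclusion-preserving bijection with the thick tensor-ideals of $\cat T_G^c$, via
\[
Y\longmapsto\{x\mid\Phi^H_\fp x=0\text{ for all }(H,\fp)\notin Y\}.
\]
\end{Cor}

\begin{proof}
These sets are the specialization closed subsets of the spectrum. When the spectrum is noetherian, such subsets classify the radical thick tensor-ideals \cite[Thm.~4.10]{Balmer05}. In a rigid category all thick tensor-ideals are radical \cite[Prop.~2.4]{Balmer07}.
\end{proof}

\begin{Cor}\label{cor:burnside}
The comparison map $\rho:\Spec(\cat T_G^c)\to\Spec A(G)$ is a closed quotient map. It identifies $\cat P(H,p)$ with $\cat P(K,p)$ when $\Op(H)$ and $\Op(K)$ are conjugate, and it makes no other identifications.
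\end{Cor}

\begin{proof}
The continuous map $\rho$ is defined by $\rho(\cat P)=\{a\mid\cone(a)\notin\cat P\}$ \cite[Section~5]{Balmer10}. So $\rho(\cat P(H,\fp))$ is the preimage of $\fp$ under the homomorphism $\phi_H:A(G)\to\Z$, $[S]\mapsto|S^H|$. By \cite{Dress69}, these preimages are all the primes of $A(G)$, and they coincide exactly as stated. By Theorem~\ref{thm:inclusions}, the closure of $\cat P(H,p)$ maps to a single closed point, and the closure of $\cat P(H,0)$ maps onto the closed set defined by $\ker\phi_H$. Hence $\rho$ is closed by Proposition~\ref{prop:noetherian}.
\end{proof}

\begin{Cor}\label{cor:SHG}
Extension of scalars $F:\SH(G)\to\DHZG$ induces a homeomorphism from $\Spec(\DHZG^c)$ onto the subspace of $\Spec(\SH(G)^c)$ formed by the primes of chromatic height $0$ and $\infty$.
\end{Cor}

\begin{proof}
By Construction~\ref{cons:modules} below, $F^{-1}\cat P(H,\fp)$ consists of the compact $G$-spectra whose geometric $H$-fixed points are acyclic with coefficients in $\kappa(\fp)$. These are the primes in question. The objects in \eqref{eq:tests} lie in the image of $F$, so the proof of Theorem~\ref{thm:inclusions} shows that $F^{-1}\cat P\subseteq F^{-1}\cat Q$ implies $\cat P\subseteq\cat Q$. Thus the continuous map $\Spec(F)$ is injective, and the closure of a finite set is the preimage of the closure of its image. Now apply Proposition~\ref{prop:noetherian}.
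\end{proof}

\section{The category \texorpdfstring{$\DHZG$}{D(HZG)} and equivariant spectra}\label{sec:modules}

We now deduce \ref{it:rigid}--\ref{it:burnside} for $\DHZG$ from the corresponding classical facts about $G$-spectra.

\begin{Rem}\label{rem:classical}
The $\infty$-category $\Sp^G$ of genuine $G$-spectra is compactly generated by the dualizable objects $\Sigma^\infty G/H_+$. We use the following facts, for which see \cite[II.9 and Chapter~V]{LMS86} and \cite[Sections~5--6]{MNN17}.
\begin{enumerate}[label=(\roman*)]
\item\label{it:cl-phi} Restriction and the geometric fixed point functors $\Phi^H:\Sp^G\to\Sp$ are symmetric monoidal and preserve colimits. The $\Phi^H$ commute with restriction, depend only on the conjugacy class of $H$, jointly detect equivalences, and satisfy $\Phi^H\Sigma^\infty X_+\simeq\Sigma^\infty X^H_+$.
\item\label{it:cl-def} Let $\tE\cat P$ be the cofiber of $E\cat P_+\to S^0$, for the family $\cat P$ of proper subgroups. Then $\Phi^GY\simeq(\tE\cat P\wedge Y)^G$, and the map $\pi_0^GY\to\pi_0\Phi^GY$ is induced by $S^0\to\tE\cat P$.
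\item\label{it:cl-segal} (Segal, tom Dieck.) The spectrum $(\Sigma^\infty X_+)^G$ is connective. The Euler characteristic is a ring isomorphism $A(G)\cong\pi_0^G\mathbb S$, and the class of $S$ has degree $|S^H|$ on geometric $H$-fixed points.
\end{enumerate}
\end{Rem}

\begin{Cons}\label{cons:modules}
Let $\triv_G:\Sp\to\Sp^G$ be the essentially unique symmetric monoidal functor that preserves colimits \cite[Cor.~4.8.2.19]{HA}. Following \cite{PSW22}, put $\HZ_G:=\triv_G(\HZ)$, and let $\DHZG$ be the homotopy category of $\HZ_G$-modules in $\Sp^G$. Write $F$ and $U$ for the free and forgetful functors, and set $\Z[X]:=F(\Sigma^\infty X_+)$.

By uniqueness, $\Phi^H\circ\triv_G$ is the identity and $\res^G_H\circ\triv_G\simeq\triv_H$. So $\Phi^H$ and $\res^G_H$ induce symmetric monoidal functors
\[
\Phi^H:\DHZG\to\Der(\HZ)\cong\Der(\Z)
\quad\text{and}\quad
\res^G_H:\DHZG\to\Der(\HZ_H),
\]
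which commute with both $F$ and $U$.
\end{Cons}

\begin{Prop}
The categories $\DHZG$ satisfy \ref{it:rigid}--\ref{it:burnside}.
\end{Prop}

\begin{proof}
The functor $U$ is conservative and preserves coproducts, so $F$ takes the orbits to dualizable compact generators. This gives \ref{it:rigid}, and \ref{it:phi} follows from \ref{it:cl-phi}.

By adjunction, $\pi_nt=\pi_n^G(Ut)$, compatibly with $\Phi^G$. If $\Phi^Lt=0$ for all $L<G$, then $Ut\to\tE\cat P\wedge Ut$ is an equivalence on all geometric fixed points, and hence an equivalence. So \ref{it:lift} follows from \ref{it:cl-def}.

Finally, the endofunctor $Y\mapsto(\triv_GY\wedge\Sigma^\infty X_+)^G$ of $\Sp$ preserves colimits, so it is given by smashing with $(\Sigma^\infty X_+)^G$. Hence $\pi_*\Z[X]$ is the integral homology of that spectrum, and \ref{it:burnside} follows from \ref{it:cl-segal} and the Hurewicz theorem.
\end{proof}

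\section{The categories of Kaledin and Barwick}\label{sec:spans}

In this last section we check \ref{it:rigid}--\ref{it:burnside} starting from the definition of derived Mackey functors by spans. No equivariant spectra are involved.

\begin{Def}
Let $\cat B_G$ be the $(2,1)$-category of spans of finite $G$-sets. Disjoint union is a biproduct, and the cartesian product gives a symmetric monoidal structure in which every object is self-dual. Let
\[
\cat M_G:=\Fun_{\mathrm{add}}(\cat B_G^{\mathrm{op}},\Der^\infty(\Z))
\]
be the $\infty$-category of additive functors to the derived $\infty$-category of $\Z$, with the localized Day convolution \cite{Barwick17,BGS20}. This is the $\infty$-categorical form of Kaledin's definition, in which such functors are written as $A_\infty$-modules over the chain complexes of the groupoids of spans. The translation between the two languages is the subject of \cite[Section~4]{PSW22}.
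\end{Def}

\begin{Rem}\label{rem:yoneda}
We recall the formal properties of $\cat M_G$, which is the tensor product of $\Der^\infty(\Z)$ with the sifted cocompletion of $\cat B_G$ (see \cite[Section~4.8.1]{HA} and \cite{GGN15}). Colimits are computed pointwise. There is an additive symmetric monoidal Yoneda functor $y:\cat B_G\to\cat M_G$, where $yS$ corepresents $t\mapsto t(S)$, and
\[
(yT)(S)\simeq\HZ\wedge\mathrm K(\cat G(S\times T)).
\]
Here $\cat G(T)$ is the groupoid of finite $G$-sets over $T$, and $\mathrm K$ is the connective spectrum obtained by group completion with respect to disjoint union. The functor $\mathrm K$ preserves finite products and geometric realizations. An additive symmetric monoidal functor $\cat B_G\to\cat B_{G'}$ extends along $y$ to a symmetric monoidal functor $\cat M_G\to\cat M_{G'}$ that preserves colimits. For the trivial group, $\mathrm K(\cat G(*))\simeq\mathbb S$ by the Barratt--Priddy--Quillen theorem \cite{Segal74}, so evaluation at the point identifies $\cat M_1$ with $\Der^\infty(\Z)$.
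\end{Rem}

\begin{Cons}
Restriction of finite $G$-sets and the functor $S\mapsto S^H$ preserve finite limits and disjoint unions. They therefore induce functors $\res^G_H:\cat M_G\to\cat M_H$ and $\Phi^H:\cat M_G\to\Der^\infty(\Z)$. Let $\Z[-]$ be the colimit-preserving functor on $G$-spaces which agrees with $y$ on the orbit category.
\end{Cons}

\begin{Rem}
The next lemma is the analogue for spans of Remark~\ref{rem:classical}\ref{it:cl-def}. It is a version of Kaledin's description \cite{Kaledin11} of the derived Mackey functors that vanish on all proper subgroups.
\end{Rem}

\begin{Lem}\label{lem:spans}
Let $t\in\cat M_G$. If $t(G/L)=0$ for all $L<G$, then the natural map $t(*)\to\Phi^Gt$ is an equivalence.
\end{Lem}

\begin{proof}
Let $W=\coprod_{L<G}G/L$, let $W_\bullet$ be the simplicial $G$-set with $W_n=W^{n+1}$, and let $\tE$ be the cofiber of $|yW_\bullet|\to\unit$. Since $W^G=\varnothing$, for any $t$ the map $t(*)\to\Phi^Gt$ factors naturally as
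\[
t(*)\longrightarrow(\tE\otimes t)(*)\longrightarrow\Phi^G(\tE\otimes t)\simeq\Phi^Gt.
\]
Under our hypothesis the first map is an equivalence, because self-duality gives $(yW_n\otimes t)(*)\simeq t(W_n)=0$. We show that the second map is an equivalence for all $t$. Both sides preserve colimits, so we may take $t=yT$.

Separating a $G$-set into its non-fixed and fixed points gives a splitting $\cat G(T)\simeq\cat G'\times\cat G''$. Here $\cat G''$ is the groupoid of finite sets over $T^G$, and the map $t(*)\to\Phi^Gt$ is induced by the projection to $\cat G''$. The fiber of $|\cat G(W_\bullet\times T)|\to\cat G(T)$ over an object $S\to T$ is the realization of the simplicial set $\Map_G(S,W)^{\bullet+1}$. This is contractible if $S^G=\varnothing$, and empty otherwise. Hence $|\cat G(W_\bullet\times T)|$ maps by an equivalence onto $\cat G'$. Applying $\HZ\wedge\mathrm K(-)$ and taking the cofiber gives $(\tE\otimes t)(*)\simeq\HZ\wedge\mathrm K(\cat G'')=\Phi^Gt$.
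\end{proof}

\begin{Thm}
The categories $\Ho(\cat M_G)$ satisfy \ref{it:rigid}--\ref{it:burnside}. Hence Theorem~\ref{thm:inclusions}, Theorem~\ref{thm:set} and Proposition~\ref{prop:noetherian} describe their spectra.
\end{Thm}

\begin{proof}
The objects $yS$ are dualizable compact generators, which gives \ref{it:rigid}. Each $(yT)(*)$ is connective, and hence so is $\Z[X](*)$. Moreover $\pi_0\unit=\pi_0\mathrm K(\cat G(*))=A(G)$, where $[S]$ is the span $*\leftarrow S\to*$, and $\Phi^H$ takes this to the span $*\leftarrow S^H\to*$. This gives \ref{it:burnside}. The isomorphisms in \ref{it:phi} hold on finite $G$-sets and extend by colimits.

It remains to prove \ref{it:lift} and the last assertion of \ref{it:phi}, which we do by induction on $|G|$. For $L\le G$, restriction to the identity coset gives a natural map $t(G/L)\to(\res^G_Lt)(*)$. It is an equivalence for $t=yT$, since $G$-sets over $G/L\times T$ are the same as $L$-sets over $T$. It is therefore an equivalence for all $t$.

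Suppose that $\Phi^Lt=0$ for all $L<G$. By induction $\res^G_Lt=0$, and so $t(G/L)=0$, for all $L<G$. Lemma~\ref{lem:spans} now gives $t(*)\simeq\Phi^Gt$, which proves \ref{it:lift}. If also $\Phi^Gt=0$, then $t$ vanishes on every orbit, so $t=0$.
\end{proof}

\end{document}
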